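\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\TT}{\mathbb T}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
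\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator*{\colim}{colim}

\title{Categorical Redshift and Nerves of Steel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chromatic redshift and Balmer's nerves of steel conjecture both fail for general rigid symmetric monoidal stable $\infty$-categories. We prove that each holds under a finiteness condition on the homotopy category.

First, $L_{T(n+1)}K(C)\neq0$ as soon as a scalar extension of $C$ carries a height $n$ homology theory with a K\"unneth formula and values in a locally finite abelian category over the scalars. No functor to the modules over a ring spectrum is required. Second, the nerves of steel conjecture holds, in all characteristics, for categories generated by Schur-finite objects. In particular it holds for every commutative ring spectrum.
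\end{abstract}

\section*{Introduction}

The algebraic $K$-theory of a commutative ring spectrum of height $n$ has height $n+1$. The upper bound is a theorem about arbitrary stable $\infty$-categories \cite{CMNN,LMMT}. The lower bound is obtained by mapping the ring to a Lubin--Tate theory \cite{BSY} and treating that case by hand \cite{Yuan}. Ramzi \cite{Ram} showed that the lower bound is false for rigid $2$-rings, that is, for stable symmetric monoidal categories whose objects are all dualizable. With related free constructions, Barthel, Hyslop and Ramzi \cite{BHR} disproved the nerves of steel conjecture, which predicts that the homological spectrum of a rigid $2$-ring agrees with its Balmer spectrum.

These counterexamples raise the question of what it is about a category, as opposed to a ring, that makes the two statements true. We give a sufficient condition for each. Both are conditions on size, and neither involves higher coherences.

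Fix a prime $p$, a height $n\geq1$, and the Lubin--Tate theory $E$ of height $n$ over $\overline{\mathbb F}_p$. A \emph{finite point of height $n$} of a rigid $2$-ring $C$ consists of a map to an $E$-linear rigid $2$-ring $D$ and a symmetric monoidal homological functor
\[H\colon \ho(D)\to\A\]
which does not kill the type $n$ finite spectra. Here $\A$ is an ordinary abelian category with objects of finite length and finite-dimensional Hom spaces, over an algebraically closed field whose elements lift to scalars of $D$ (Definition~\ref{defn:point}).

\begin{thm*}[Categorical redshift, Theorem~\ref{thm:redshift}]
If a rigid $2$-ring $C$ has a finite point of height $n$, then $L_{T(n+1)}K(C)\neq0$.
\end{thm*}

\begin{rmk*}
One may think of $H$ as a Weil cohomology theory. It is not assumed to lift to an exact symmetric monoidal functor, so it does not induce a map on $K$-theory. Its target need not have a fibre functor, or even moderate growth: Verlinde categories and abelian versions of Deligne's categories are allowed. The theorem shows in particular that the examples of \cite{Ram} have no such cohomology theory, and neither does any category to which they map.
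\end{rmk*}

The second condition is the $p$-local form of Deligne's. An object $X$ is \emph{Schur-finite} if for each prime $p$, some nonzero idempotent of some $\Zp[\Sigma_m]$ acts $p$-locally as zero on $X^{\otimes m}$.

\begin{thm*}[Nerves of steel, Theorem~\ref{thm:nos}, Corollary~\ref{cor:nos}]
Let $C$ be a rigid $2$-ring generated by Schur-finite objects. The comparison map $\Spc^h(C)\to\Spc(C)$ is a bijection.

In particular, the nerves of steel conjecture holds for the perfect modules over any commutative ring spectrum, for every rigid $2$-ring generated by invertible objects, and for the perfect modules over any commutative algebra in genuine $G$-spectra with $G$ finite.
\end{thm*}

The two conditions are related as follows.

\begin{thm*}[Theorem~\ref{thm:link}]
Let $C$ be generated by Schur-finite objects, with $L_{T(n)}\End(\one_C)\neq0$. Suppose that the unit is a simple object in every height $n$ homological residue field of every polynomial extension of $C\otimes E$. Then $C$ has a finite point of height $n$, and so $L_{T(n+1)}K(C)\neq 0$.
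\end{thm*}

\begin{rmk*}
We were not able to remove the simplicity hypothesis, so we do not prove redshift for all Schur-finite categories; see Question~\ref{ques}. We also do not address redshift for $\mathbb E_2$-rings.
\end{rmk*}

\subsection*{Proof strategy}
Let $D_+$ be obtained from $D$ by replacing all mapping spectra by their connective covers. By purity, this does not change $T(n+1)$-local $K$-theory. Because $D$ is stable, $D_+$ has Tor-dimension at most $2$, however complicated $D$ is. On the other hand, for a perfect field $L$ the fibre of the Frobenius $\THH(L)\to\THH(L)^{tC_p}$ lives in degrees $\leq-3$. The proof rests on the inequality $2-3<0$.

A finite point provides a $D_+$-bimodule $M$ whose homotopy groups are filtered by external tensor products over $L$. The inequality then shows that the Frobenius on $\THH(D_+;M)$ is injective, so that its target has height $n$. It also shows that the Segal conjecture holds uniformly for the tensor powers of $M$. If $K(D)$ were $T(n+1)$-acyclic, the Segal conjecture would force $\TR(D_+;M)$ to be bounded modulo $(p,\dots,v_n)$. Blueshift would then make the target of the Frobenius $T(n)$-acyclic, a contradiction.

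The proof of the second theorem is short and independent of the first. Two distinct residue fields over one Balmer prime produce an object which behaves like $\one\oplus X$ at one of them and like a quotient $X/\one$ at the other. No Schur-finite object can do this.

\subsection*{Relation to other work}
Our one computational input at height $n$ is the boundedness theorem for $\TR(\BPn)$ of Hahn and Wilson \cite{HW}. We also borrow their passage from the Segal conjecture and Tate nilpotence to boundedness of $\TR$, which builds on \cite{AN}; it appears in Section~\ref{sec:euler} and Proposition~\ref{prop:acyclic}. We do not use any known case of the lower bound for redshift. The case $D=\Perf(E)$ recovers Yuan's theorem \cite{Yuan}. Modules over $D_+$ are a variant of the synthetic objects of \cite{Pst}.

Hyslop \cite{Hys} proved the nerves of steel conjecture for \emph{rational} Schur-finite $2$-rings, and so for rational commutative ring spectra. The idea that Schur-finiteness is the relevant hypothesis is his. He constructs fibre functors by Deligne's method, and these do not exist in general in positive characteristic. The use of modular representations of $\Sigma_m$ to measure growth is taken from \cite{CEO}. The idempotents that we use go back to J.~Smith, see \cite[Appendix C]{Rav}.

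\subsection*{Sectionwise outline}
Section~\ref{sec:prelim} collects facts about residue fields, Hochschild homology with coefficients and Euler classes. Section~\ref{sec:main} proves the redshift theorem. Section~\ref{sec:nos} proves the nerves of steel theorem. Section~\ref{sec:link} constructs finite points of Schur-finite categories.

\subsection*{Conventions}
\begin{enumerate}
\item A \emph{rigid $2$-ring} is a small idempotent-complete stably symmetric monoidal $\infty$-category in which every object is dualizable. For a large $T(n)$-local category $C$ as in \cite{Ram}, our statements apply to $C^{\mathrm{dbl}}$.
\item We put $e=\tau_{\geq0}E$ and let $u\in\pi_2E$ be a unit. We fix a connective finite $p$-local spectrum $V$ of type $n$ with a $v_n$-self map $v$.
\item A spectrum ``is $\leq d$'' if its homotopy groups vanish above degree $d$. For a finite spectrum $F$, $\dim F$ is the dimension of its top cell.
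\item Group actions are Borel actions, and $\TT$ is the circle group.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Residue fields and finite points}

An \emph{abelian $\otimes$-category} is a small abelian category with a symmetric monoidal structure which is right exact in each variable. A \emph{homological $\otimes$-functor} on a rigid $2$-ring $D$ is an additive symmetric monoidal functor $H$ from $\ho(D)$ to such a category, taking cofibre sequences to exact sequences. The objects $HX$ are dualizable, so tensoring with them is exact.

\begin{recoll}[\cite{BKS,Bal}]\label{rec:residue}
Let $\fp(D)$ be the abelian $\otimes$-category of finitely presented additive presheaves on $\ho(D)$. Homological functors on $D$ correspond to exact functors on $\fp(D)$. Every object of $\fp(D)$ is the image of a morphism of $D$.

The homological spectrum $\Spc^h(D)$ is the set of maximal proper Serre $\otimes$-ideals $\B\subset\fp(D)$. Every proper Serre $\otimes$-ideal lies in a maximal one. The \emph{residue field} at $\B$ is the homological $\otimes$-functor $H_\B\colon\ho(D)\to\fp(D)/\B$. The objects killed by $H_\B$ form a Balmer prime, and this defines a surjection $\Spc^h(D)\to\Spc(D)$.

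The injective hull of the unit in $\Ind(\fp(D)/\B)$ is the image of a map $\one\to E_\B$ in $\Ind(D)$. An object $U\in\Ind(D)$ dies in $\Ind(\fp(D)/\B)$ if and only if $U\otimes E_\B=0$. If $\B\neq\B'$, then $E_\B\otimes E_{\B'}=0$.
\end{recoll}

\begin{lm}\label{lm:separate}
If $\B_1\neq\B_2$, there is a map $f\colon\one\to X$ in $D$ such that $H_{\B_1}(f)$ is a monomorphism and $H_{\B_2}(f)=0$.
\end{lm}
\begin{proof}
Write $\one\to E_{\B_1}$ as a filtered colimit of maps $f_\alpha\colon \one\to X_\alpha$ in $D$. Every $H_{\B_1}(f_\alpha)$ is a monomorphism. The colimit of the $H_{\B_2}(X_\alpha)$ is zero and the unit is finitely presented, so some $H_{\B_2}(f_\alpha)$ vanishes.
\end{proof}

\begin{defn}\label{defn:point}
A homological $\otimes$-functor $H$ on an $E$-linear rigid $2$-ring has \emph{height $n$} if $H(V)\neq0$. A \emph{finite point of height $n$} of a rigid $2$-ring $C$ is a map $C\to D$ to an $E$-linear rigid $2$-ring, together with a homological $\otimes$-functor $H\colon\ho(D)\to\A$ of height $n$ and an algebraically closed field $L\subset\End(\one_\A)$, such that:
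\begin{enumerate}
\item every object of $\A$ has finite length, and the Hom spaces of $\A$ are finite-dimensional over $L$;
\item $L$ lies in the image of $\pi_0\End(\one_D)$.
\end{enumerate}
\end{defn}
The field $L$ has characteristic $p$, because $p$ is nilpotent on $V$.

\begin{ex}
Let $E(L)$ be the Lubin--Tate theory of an algebraically closed field $L$. The residue field of $\Perf(E(L))$ defined by Morava $K$-homology is a finite point. By \cite{BSY}, $\Perf(R)$ therefore has a finite point of height $n$ whenever $R$ is a commutative ring spectrum with $L_{T(n)}R\neq0$.
\end{ex}

\begin{cons}\label{cons:N}
Let $H\colon\ho(D)\to\A$ be a homological $\otimes$-functor. It extends to a homological functor $\Ind(D)\to\Ind(\A)$ preserving sums. Choose an injective cogenerator $I$ of $\Ind(\A)$. By Brown representability there is an object $N\in\Ind(D)$ representing $\Hom(H(-),I)$. By duality,
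\[[X,Y\otimes N]\cong\Hom(HX,HY\otimes I)\]
naturally in $X\in\Ind(D)$ and $Y\in D$.
\end{cons}

\subsection{Hochschild homology with coefficients}

Let $\mathcal C$ be a small category enriched in connective spectra. Tensor powers of $\mathcal C$-bimodules are formed over $\mathcal C$.

\begin{recoll}[\cite{LM,NS,KMN}]\label{rec:THH}
For a bimodule $M$, the spectrum
\[T_k(M)=\THH(\mathcal C;M^{\otimes p^k})\]
has an action of $C_{p^k}$. The functor $T_k$ preserves connectivity and filtered colimits. The Tate diagonal, applied levelwise to the cyclic bar construction, gives a $C_{p^k}$-equivariant map
\[\varphi\colon T_k(M)\to T_{k+1}(M)^{tC_p}.\]
We use the following properties.
\begin{enumerate}
\item The underlying map of $\varphi$ on $T_k(M)$ is $\varphi$ on $T_0(M^{\otimes p^k})$.
\item The functors $T_0$ and $\Phi(M):=T_1(M)^{tC_p}$ are exact. Hence so is
\[Z(M):=\fib\big(\varphi\colon T_0(M)\to\Phi(M)\big).\]
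\item Let $L$ be a connective ring spectrum, $P$ a $(\mathcal C,L)$-bimodule and $Q$ an $(L,\mathcal C)$-bimodule. The spectra $T_k$ and the maps $\varphi$ for the $\mathcal C$-bimodule $P\otimes_LQ$ agree with those for the $L$-bimodule $Q\otimes_{\mathcal C}P$. Indeed, both are realizations of the same multisimplicial objects and the same Tate diagonals.
\item $T_k$ is a symmetric monoidal functor of the pair $(\mathcal C,M)$. So if $\mathcal C$ and $M$ are $e$-linear, then $T_k(M)$ is equivariantly a $\THH(e)$-module. If $\mathcal C$ is symmetric monoidal and $M$ corresponds to the endofunctor of $\mathcal C$-modules given by tensoring with a fixed module, then $T_k(M)$ is equivariantly a $\THH(\mathcal C)$-module.
\end{enumerate}
\end{recoll}

\begin{recoll}[{\cite[\S IV.4]{NS}, \cite[\S6]{BMS}}]\label{rec:bok}
Let $L$ be a perfect field of characteristic $p$. Then $\pi_*\THH(L)=L[\mu]$ with $|\mu|=2$, and $\varphi$ identifies $\THH(L)^{tC_p}$ with $\THH(L)[\mu^{-1}]$. In particular the fibre of $\varphi$ is $\leq-3$. The class $\mu$ lifts to $\THH(L)^{h\TT}$, and the canonical map sends this lift to zero in $\pi_2\THH(L)^{tC_p}$.
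\end{recoll}

\begin{nota}\label{nota:Q}
For a filtered diagram $Y=(Y_\alpha)$ of spectra with $C_p$-action, let $\partial(Y)$ be the cofibre of
\[\colim_\alpha\, Y_\alpha^{tC_p}\to\big(\colim_\alpha Y_\alpha\big)^{tC_p}.\]
The functor $\partial$ is exact. It vanishes on induced diagrams and on diagrams which are uniformly bounded above.
\end{nota}

\subsection{Euler classes}\label{sec:euler}

Let $\rho$ be the standard complex representation of $\TT$ and $a\colon S^0\to S^\rho$ its Euler class. Consider a spectrum $Y$, or a diagram of spectra, with an action of a closed subgroup of $\TT$. We say that $Y$ is \emph{killed by $a^m$} if $Y\to Y\otimes S^{m\rho}$ is equivariantly null. We identify $\TT/C_p$ with $\TT$. Since $\TT$ acts freely on the unit sphere of $\rho$, the functors $(-)^{tC_{p^k}}$ and $\partial$ send $a$ to an equivalence.

\begin{lm}[{cf.\ \cite[\S3.3]{HW}}]\label{lm:can}
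Let $Y\to Y'$ be a map of spectra, or of diagrams of spectra, with $C_{p^k}$-action. Suppose that its fibre is $\leq b$ and that $Y'$ is killed by $a^m$. Then the composite $\tau_{>b+2m}Y\to Y\to Y\otimes S^{m\rho}$ is null.
\end{lm}
\begin{proof}
The second map lifts to the tensor product of the fibre with $S^{m\rho}$, which is $\leq b+2m$.
\end{proof}

\begin{prop}\label{prop:nil}
Let $R$ be a commutative $\THH(e)$-algebra in spectra with $\TT$-action, and let $F$ be a finite $p$-local spectrum. Assume that
\begin{enumerate}
\item $F$ has type $n+2$, or
\item $F$ has type $n+1$ and $L_{T(n+1)}R^{h\TT}=0$.
\end{enumerate}
Then there is an $m$ such that $Y^{tC_p}\otimes F$ is killed by $a^m$, for every $k\geq1$ and every $C_{p^k}$-equivariant $R$-module $Y$, or diagram of such.
\end{prop}
\begin{proof}
The map $a^m$ on $Y^{tC_p}\otimes F$ factors through $Y^{tC_p}\otimes R^{tC_p}\otimes F\otimes S^{m\rho}$. So it suffices to show that
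\begin{equation}\label{eq:unit}
F\to R^{tC_p}\otimes F\otimes S^{m\rho},
\end{equation}
the product of the unit with $a^m$, is $\TT$-equivariantly null for some $m$.

(1) We use two known results. For any $\mathbb E_3$-$\mathrm{MU}$-algebra form of $\BPn$, the spectrum $\TR(\BPn)\otimes F$ is bounded \cite[Theorem G]{HW}. For one such form there is a map of $\mathbb E_1$-rings $\BPn\to E$ \cite[\S8]{ABM}. The unit of $R$ therefore factors equivariantly through $\THH(\BPn)$, and it is enough to show that a power of $a$ kills $\THH(\BPn)^{tC_p}\otimes F$.

There is a $\TT$-equivariant cofibre sequence $\TR_{hC_p}\to\TR\to\THH$ \cite{AN}. By the Tate orbit lemma \cite[Lemma I.2.1]{NS}, the spectrum in question is thus $(\TR(\BPn)\otimes F)^{tC_p}$. Since $\TT$ is connected, $\TR(\BPn)\otimes F$ is a finite extension of $\Fp$-modules with trivial action. For such a module $W$, the class $a$ kills $W^{tC_p}$, because it acts through the mod $p$ Euler class of $\rho^{\otimes p}$, which is zero. Being killed by a power of $a$ is closed under extensions.

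(2) Let $w$ be a $v_{n+1}$-self map of $F$. By assumption, some power $w^j$ is zero in $\pi_*(R^{h\TT}\otimes\End(F))$. So $R\otimes F$ is an equivariant retract of $R\otimes F/w^j$. By (1), a power of $a$ kills $R^{tC_p}\otimes F/w^j$. It then kills $R^{tC_p}\otimes F$, and \eqref{eq:unit} is null.
\end{proof}

\section{Finite points and redshift}\label{sec:main}

This section proves the following theorem.

\begin{thm}\label{thm:redshift}
Let $C$ be a rigid $2$-ring with a finite point of height $n\geq1$. Then $L_{T(n+1)}K(C)\neq0$.
\end{thm}

Together with the upper bound of \cite{CMNN,LMMT}, it gives:

\begin{cor}
Let $C$ be a rigid $2$-ring with $T(n)$-local mapping spectra and a finite point of height $n$. Then $K(C)$ has height exactly $n+1$.
\end{cor}

\begin{nota}
Fix a finite point $(D,H,\A,L)$. The ring $\End(\one_\A)$ is a finite product of local $L$-algebras, and $\A$ splits accordingly. Passing to a factor in which $H(V)\neq0$, we may assume that it is local. Its residue field is $L$, and we obtain a surjection
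\[\chi\colon\pi_0\End(\one_D)\to L.\]
Let $D_+$ be the $e$-linear symmetric monoidal category with the same objects as $D$ and with mapping spectra $\tau_{\geq0}\map_D(X,Y)$. All modules and bimodules below are over $D_+$. The discrete ones are the same as additive functors on $\ho(D)$, in one or two variables.
\end{nota}

\subsection{A sharp Segal conjecture}

\begin{lm}\label{lm:dim2}
Let $P$ and $Q$ be discrete modules, respectively contravariant and covariant. Then $Q\otimes_{D_+}P$ has homotopy groups only in degrees $0,1,2$.
\end{lm}
\begin{proof}
By passing to filtered colimits, we may assume that $P$ is the cokernel of $[-,X_1]\to[-,X_0]$ for a map $X_1\to X_0$ in $D$. Let $X_2$ be the fibre of this map, and let $P'$ be the cofibre of $D_+(-,X_2)\to D_+(-,X_1)$. The long exact sequence shows that $P'\to D_+(-,X_0)$ is an isomorphism on $\pi_i$ for $i>0$. On $\pi_0$ it is injective with cokernel $P$. So $P$ has three representable cells, in dimensions $0$, $1$ and $2$.
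\end{proof}

\begin{defn}
A discrete bimodule is \emph{elementary} if it has the form $(X,Y)\mapsto P(X)\otimes_LQ(Y)$, where $P$ and $Q$ are additive functors to $L$-vector spaces on which $\pi_0\End(\one_D)$ acts through $\chi$. A discrete bimodule $M$ is \emph{good} if $Z(M)$ is $\leq-1$.
\end{defn}

Good bimodules are closed under extensions. For $P$ and $Q$ as in the definition, the two actions of $L$ on $\pi_*(Q\otimes_{D_+}P)$ agree, because $\chi$ is surjective and $D_+$ is linear over $\tau_{\geq0}\End(\one_D)$. By Lemma~\ref{lm:dim2}, we obtain:
\begin{equation}\label{eq:W}
\parbox{0.85\textwidth}{The $L$-bimodule $Q\otimes_{D_+}P$ is an extension of $W_0$, $\Sigma W_1$ and $\Sigma^2W_2$, where each $W_i$ is a direct sum of copies of the diagonal bimodule $L$.}
\end{equation}

\begin{lm}\label{lm:elementary}
Elementary bimodules are good.
\end{lm}
\begin{proof}
By Recollection~\ref{rec:THH}(3) and \eqref{eq:W}, it suffices to show that $Z(W)$ is $\leq-3$ for the $L$-bimodule $W=\bigoplus_BL$, where $B$ is any set. If $B$ is finite, this is Recollection~\ref{rec:bok}.

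In general, $T_1(W)$ is the sum of $\bigoplus_B\THH(L)$ and an induced spectrum. So we need $\partial(Y)=0$, where $Y$ is the diagram of finite partial sums of $\bigoplus_B\THH(L)$. The class $\mu$ acts on $\partial(Y)$ by zero, since this is a $\THH(L)^{tC_p}$-module. It also acts invertibly, since $Y/\mu$ is discrete.
\end{proof}

\begin{lm}\label{lm:colim}
Let $(M_\alpha)$ be a filtered diagram of good $e$-linear bimodules killed by $p$. Suppose that the spectra $Z(M_\alpha^{\otimes p})$ are uniformly bounded above. Then $\colim M_\alpha$ is good.
\end{lm}
\begin{proof}
It suffices to show that $\Phi$ preserves this colimit. Let $F$ be a finite spectrum of type $n+2$. The diagram $(M_\alpha)$ takes values in $\Fp$-modules, so it is a retract of a shift of $(M_\alpha\otimes F)$. As $\Phi$ is exact, we only need $\partial(Y)=0$ for $Y_\alpha=T_1(M_\alpha)\otimes F$.

The $C_p$-equivariant maps $\varphi\colon Y_\alpha\to T_2(M_\alpha)^{tC_p}\otimes F$ have uniformly bounded above fibres, by assumption. The diagram formed by their targets is killed by some $a^m$, by Proposition~\ref{prop:nil}(1) for $R=\THH(e)$. Lemma~\ref{lm:can} shows that $\partial(\tau_{>d}Y)\to\partial(Y)$ is null for some $d$. This map is also an equivalence, because $\partial(\tau_{\leq d}Y)=0$.
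\end{proof}

\begin{cor}\label{cor:good}
Let $M$ be a discrete $e$-linear bimodule killed by $p$. Suppose that it has an exhaustive filtration $0=M_0\subset M_1\subset\cdots$ whose quotients are direct sums of elementary bimodules. Then $M$ is good.
\end{cor}
\begin{proof}
By \eqref{eq:W}, a tensor product of $p$ elementary bimodules has a filtration of length $3^{p-1}$ whose quotients are shifts of elementary bimodules by at most $2p-2$. So its image under $Z$ is $\leq2p-3$. Lemma~\ref{lm:colim}, applied to finite partial sums, now shows that all direct sums of elementary bimodules are good.

It follows that each $M_j$ is good. Moreover $M_j^{\otimes p}$ is a finite extension of such direct sums, shifted by at most $2p-2$, so $Z(M_j^{\otimes p})$ is $\leq2p-3$. Apply Lemma~\ref{lm:colim} again.
\end{proof}

\begin{cons}
For $U\in\Ind(D)$, define a bimodule
\[M_U(X,Y)=\tau_{\geq0}\map(X,Y\otimes U).\]
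If $U$ is a filtered colimit of objects $U_\alpha$ of $D$, then $M_U(-,Y)=\colim D_+(-,Y\otimes U_\alpha)$. So $M_U$ corresponds to tensoring with the module $\colim D_+(-,U_\alpha)$, and $M_U\otimes_{D_+}M_{U'}\simeq M_{U\otimes U'}$. By Recollection~\ref{rec:THH}(4), $T_k(M_U)$ is equivariantly a $\THH(D_+)$-module.
\end{cons}

Let $N$ be as in Construction~\ref{cons:N}. The next lemma is where the finiteness of $\A$ enters.

\begin{lm}\label{lm:pigood}
For every $U\in\Ind(D)$ and every $i\geq0$, the bimodule $\pi_iM_{U\otimes N}$ is good.
\end{lm}
\begin{proof}
After shifting $U$, we may take $i=0$. Write $U=\colim U_\alpha$ and put $J(Y)=\colim H(Y\otimes U_\alpha)\otimes I$. Then
\[\pi_0M_{U\otimes N}(X,Y)=\Hom(HX,J(Y)).\]
Each $H(Y\otimes U_\alpha)\otimes I$ is injective, so $\Hom(-,J(Y))$ is exact on $\A$.

Filter by the sub-bimodules $\Hom(HX/\rad^jHX,J(Y))$. This filtration is exhaustive because $HX$ has finite length. Its quotients are
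\[\bigoplus_S\Hom\big(\rad^jHX/\rad^{j+1}HX,\,S\big)\otimes_L\Hom(S,J(Y)),\]
where $S$ runs over the simple objects of $\A$. Here we use that $\End(S)=L$. The ring $\pi_0\End(\one_D)$ acts on both factors through its action on $S$, which is given by $\chi$. So Corollary~\ref{cor:good} applies.
\end{proof}

\begin{prop}\label{prop:segal}
Let $U\in\Ind(D)$ and $M=M_{U\otimes N}$.
\begin{enumerate}
\item The map $\varphi\colon T_0(M)\to\Phi(M)$ is injective on homotopy groups.
\item If $F$ is a finite spectrum of type $n+1$, then $Z(M)\otimes F$ is $\leq b$ for an integer $b$ which depends only on $F$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lm:pigood}, $Z(\tau_{\leq d}M)$ is $\leq d-1$ for every $d$.

(1) The map $\pi_dT_0(M)\to\pi_dT_0(\tau_{\leq d}M)$ is injective, since $T_0(\tau_{>d}M)$ is $(d+1)$-connective. On its target $\varphi$ is injective, since $\pi_dZ(\tau_{\leq d}M)=0$.

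(2) As $E\otimes F=0$, some $u^c$ is null on the perfect $e$-module $e\otimes F$. So $M\otimes F$ is a retract of $(M/u^c)\otimes F=(\tau_{<2c}M)\otimes F$. Take $b=2c-2+\dim F$.
\end{proof}

\subsection{The height of the Tate construction}

We now compute the height of $\Phi(M_N)$ in two ways.

\begin{prop}\label{prop:nonacyclic}
The spectrum $\Phi(M_N)$ is not $T(n)$-acyclic.
\end{prop}
\begin{proof}
Let $\nabla\colon\Ind(D\otimes D)\to\Ind(D)$ be the multiplication and $\nabla^R$ its right adjoint. By rigidity, $\nabla^R\one$ is the diagonal bimodule. Hence the Hochschild homology of $D$ with coefficients in $\map(-,-\otimes U)$ is $\map(\one,U\otimes\nabla\nabla^R\one)$. The counit of the adjunction gives a trace
\[\mathrm{tr}\colon T_0(M_U)\to\map(\one,U).\]
By the triangle identity, its restriction along $M_U(\one,\one)\to T_0(M_U)$ is the connective cover map.

We have $\pi_0\map(\one,V\otimes N)=\Hom(H(V)^\vee,I)\neq0$. The self map $v$ acts invertibly on $\map(\one,V\otimes N)$, because $\map(\one,N)$ is an $E$-module. So there is a class $x\in\pi_*(M_N(\one,\one)\otimes V)$, of large degree, such that every $v^jx$ has nonzero image in $\pi_*\map(\one,V\otimes N)$.

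Suppose that $\Phi(M_N)$ is $T(n)$-acyclic. Then $\varphi(v^jx)=0$ in $\pi_*\Phi(M_N\otimes V)$ for some $j$. Since $V$ is connective, there is a natural map of bimodules $M_N\otimes V\to M_{V\otimes N}$. By Proposition~\ref{prop:segal}(1), $v^jx$ maps to zero in $\pi_*T_0(M_{V\otimes N})$. Applying the trace gives a contradiction.
\end{proof}

\begin{prop}\label{prop:acyclic}
If $\THH(D_+)^{h\TT}$ is $T(n+1)$-acyclic, then $\Phi(M_N)$ is $T(n)$-acyclic.
\end{prop}
\begin{proof}
Write $T_k=T_k(M_N)$. These spectra are connective, so $(T_{k+1}^{tC_p})^{hC_{p^{k-1}}}\simeq T_{k+1}^{tC_{p^k}}$ by \cite[Lemma II.4.1]{NS}. Define a form of $\TR$ by
\[\Theta=\fib\Big(\varphi-\mathrm{can}\colon\prod_{k\geq1}T_k^{hC_{p^{k-1}}}\to\prod_{k\geq2}T_k^{tC_{p^{k-1}}}\Big).\]
It has a residual action of $C_p$.

\emph{Step 1: $\Theta^{tC_p}\simeq\Phi(M_N)$.} Truncating the products presents $\Theta$ as the limit of a tower. The tower starts with $T_1$, and its successive fibres are $(T_k)_{hC_{p^{k-1}}}$ for $k\geq2$. These fibres are connective, and their $C_p$-Tate constructions vanish by the Tate orbit lemma. The Tate construction commutes with limits of uniformly bounded below towers, so $\Theta^{tC_p}\simeq T_1^{tC_p}$.

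\emph{Step 2: $\Theta\otimes F$ is bounded above, where $F=V/v$.} The fibre of
\[\varphi\colon T_k\otimes F\to T_{k+1}^{tC_p}\otimes F\]
is $Z(M_{N^{\otimes p^k}})\otimes F$. By Proposition~\ref{prop:segal}(2) it is $\leq b$, with $b$ independent of $k$. By Proposition~\ref{prop:nil}(2) for $R=\THH(D_+)$, the target is killed by $a^m$, with $m$ independent of $k$.

Put $d=b+2m$. By Lemma~\ref{lm:can}, the map $\tau_{>d}(T_k\otimes F)\to T_k\otimes F$ is null on $C_{p^{k-1}}$-Tate constructions. On homotopy fixed points it is surjective on $\pi_i$ for $i>d$. Hence, after tensoring with $F$, the map $\mathrm{can}$ is zero on $\pi_i$ for $i>d$. The map $\varphi$ between the two products is then an isomorphism on $\pi_i$ for $i>b+1$. So $\varphi-\mathrm{can}$ is an isomorphism in high degrees.

\emph{Step 3: blueshift.} By Step 2, the fibre $B$ of $\Theta\otimes V\to\Theta\otimes V[v^{-1}]$ is bounded above. As $n\geq1$, both $B^{hC_p}$ and $B_{hC_p}$ are $T(n)$-acyclic, and therefore so is $B^{tC_p}$. The spectrum $\Theta\otimes V[v^{-1}]$ is $T(n)$-local, so its Tate construction is $T(n)$-acyclic by Kuhn's theorem \cite{Kuhn}. Thus $\Theta^{tC_p}\otimes V$ is $T(n)$-acyclic, and we conclude by Step 1.
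\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:redshift}]
Propositions~\ref{prop:nonacyclic} and~\ref{prop:acyclic} show that $L_{T(n+1)}\THH(D_+)^{h\TT}\neq0$. The trace $K(\Perf(D_+))\to\THH(D_+)^{h\TT}$ is a ring map, so $L_{T(n+1)}K(\Perf(D_+))\neq0$.

The map $K(\Perf(D_+))\to K(D)$ is a filtered colimit of maps
\[K(\tau_{\geq0}\End(X))\to K(\End(X)),\]
where $X$ runs over the direct sums of finite sets of objects of $D$. By the purity theorem \cite{LMMT,CMNN}, $L_{T(n+1)}K$ inverts every ring map which is a $T(n)\oplus T(n+1)$-equivalence. Connective covers are such maps because $n\geq1$. Hence $L_{T(n+1)}K(D)\neq0$. This ring is an algebra over $L_{T(n+1)}K(C)$, which is therefore nonzero.
\end{proof}

\section{Schur-finite categories and nerves of steel}\label{sec:nos}

This section does not depend on the choice of a height.

\begin{defn}
An object $X$ of a rigid $2$-ring $C$ is \emph{Schur-finite at $p$} if, for some $m$, a nonzero idempotent of $\Zp[\Sigma_m]$ maps to zero in $\pi_0\End(X^{\otimes m})_{(p)}$. It is \emph{Schur-finite} if this holds for every $p$.
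\end{defn}

\begin{thm}\label{thm:nos}
Let $C$ be generated, as a rigid $2$-ring, by Schur-finite objects. Then $\Spc^h(C)\to\Spc(C)$ is a bijection.
\end{thm}

\subsection{Permanence of Schur-finiteness}

In this subsection we work in the $p$-localization of $C$. For a finitely generated projective $\Zp[\Sigma_m]$-module $P$, put
\[P(X)=\Hom_{\Sigma_m}(P,X^{\otimes m}).\]
Since $\mathbb Q$ is a splitting field for $\Sigma_m$, every simple $\Fp[\Sigma_m]$-module $S$ has a projective cover $P_S$ over $\Zp[\Sigma_m]$. We say that $S$ \emph{occurs in $X$} if $P_S(X)\neq0$.

\begin{ex}\label{ex:smith}
Consider the partition $(p-1)(r,r-1,\dots,1)$ of $m=(p-1)r(r+1)/2$. Its hook lengths have the form $pi-b$ with $1\leq i\leq r$ and $0<b<p$. They are prime to $p$, so the corresponding central idempotent $\varepsilon_r$ lies in $\Zp[\Sigma_m]$. Its block contains a single simple module $S_r$, the reduction of the Specht module. By the hook formula $\dim S_r\geq m!/(pr)^m$, which grows faster than any exponential in $m$.
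\end{ex}

\begin{lm}[cf.\ \cite{CEO}]\label{lm:growth}
An object $X$ is Schur-finite at $p$ if and only if there is a constant $c$ such that $\dim S\leq c^m$ for all $m$ and all simple $\Fp[\Sigma_m]$-modules $S$ occurring in $X$. In that case $\varepsilon_r$ acts as zero on the corresponding tensor power of $X$ for all large $r$.
\end{lm}
\begin{proof}
If the bound holds, then $S_r$ does not occur for large $r$, so $\varepsilon_r$ acts as zero.

Conversely, let $\varepsilon\in\Zp[\Sigma_s]$ be a nonzero idempotent killing $X^{\otimes s}$. It is nonzero modulo $p$. Let $m\geq s$. If $\varepsilon S\neq0$, then $P_S$ is a summand of $\Zp[\Sigma_m]\varepsilon$, so $S$ does not occur. Every occurring $S$ is therefore a module over $\Fp[\Sigma_m]/(\varepsilon)$.

We bound the dimension of this algebra by Latyshev's argument \cite{Lat}. For each subset $T\subset\{1,\dots,m\}$ of size $s$, the ideal $(\varepsilon)$ contains an element of $\Fp[\Sigma_T]$ in which the identity has nonzero coefficient. So a permutation which is decreasing on $T$ is congruent to a linear combination of lexicographically smaller permutations. The quotient is thus spanned by the permutations with no decreasing subsequence of length $s$. Each of these is a union of fewer than $s$ increasing subsequences, so there are at most $s^{2m}$ of them.
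\end{proof}

\begin{prop}\label{prop:closure}
The objects which are Schur-finite at $p$ form a thick subcategory. It contains the invertible objects and is closed under tensor products and duals.
\end{prop}
\begin{proof}
Retracts and duals are clear. If $X$ is invertible, then $\Sigma_m$ acts on $X^{\otimes m}$ through its abelianization, and $\varepsilon_r$ maps to zero in $\Zp[C_2]$ for large $r$.

By Frobenius reciprocity, the multiplicity of $P_{S'}\boxtimes P_{S''}$ in the restriction of $P_S$ to $\Sigma_i\times\Sigma_{m-i}$ is the multiplicity of $S$ in the module induced from $S'\boxtimes S''$. So a module occurring in $X\oplus Y$ is a composition factor of such an induced module, with $S'$ occurring in $X$ and $S''$ in $Y$. In the same way, inducing $P_S$ along the diagonal $\Sigma_m\to\Sigma_m\times\Sigma_m$ shows that a module occurring in $X\otimes Y$ is a composition factor of some $S'\otimes S''$. Lemma~\ref{lm:growth} gives closure under sums and tensor products, and hence under shifts.

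Finally, let $X\to Y\to W$ be a cofibre sequence. Then $Y^{\otimes m}$ has a finite $\Sigma_m$-equivariant filtration with associated graded $(X\oplus W)^{\otimes m}$. An idempotent which kills the latter also kills the former.
\end{proof}

\subsection{Separating residue fields}

\begin{proof}[Proof of Theorem~\ref{thm:nos}]
By Proposition~\ref{prop:closure}, every object of $C$ is Schur-finite. The comparison map is always surjective. Suppose that two distinct residue fields $H_1$ and $H_2$ kill the same objects.

An integer is invertible in a residue field exactly when its cone is killed. So the same integers are invertible in both. The cones of two distinct primes have zero tensor product, so at most one prime is not invertible. Hence $H_1$ and $H_2$ both factor through the $p$-localization of $C$, for some $p$. They kill the same objects there, since for each such object $U$, the sum $U\oplus\Sigma U$ comes from $C$. Call these objects \emph{null}.

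Choose $f\colon\one\to X$ as in Lemma~\ref{lm:separate}, and let $W$ be its cofibre. We get exact sequences of dualizable objects
\[0\to\one\to H_1X\to H_1W\to0,\qquad 0\to H_2X\to H_2W\to H_2\Sigma\one\to0.\]
Let $P$ be a finitely generated projective $\Zp[\Sigma_m]$-module with $m\geq1$, and let $P'$ be its restriction to $\Sigma_{m-1}$. Suppose that $P(W)$ is null.

By the second sequence, $(H_2X)^{\otimes m}$ embeds equivariantly in $(H_2W)^{\otimes m}$. So $P(X)$ is null. By the first sequence, $(H_1X)^{\otimes m}$ has an equivariant subquotient induced from the $\Sigma_{m-1}$-object $(H_1W)^{\otimes(m-1)}$. As $\Hom_{\Sigma_m}(P,-)$ is exact, $H_1P'(W)$ is a subquotient of $H_1P(X)$. So $P'(W)$ is null.

Since $W$ is Schur-finite, $P(W)=0$ for some $m$ and some $P\neq0$. Restricting $m$ times, we find that a nonzero sum of copies of $\one$ is null. This is a contradiction.
\end{proof}

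\begin{cor}\label{cor:nos}
The map $\Spc^h(C)\to\Spc(C)$ is a bijection in each of the following cases:
\begin{enumerate}
\item $C=\Perf(R)$ for a commutative ring spectrum $R$;
\item $C$ is generated by invertible objects, as are compact cellular motivic spectra and integral Tate motives over a field;
\item $C$ consists of the compact modules over a commutative algebra in genuine $G$-spectra, for a finite group $G$.
\end{enumerate}
\end{cor}
\begin{proof}
Cases (1) and (2) follow from Proposition~\ref{prop:closure}. In case (3), $C$ is generated by the images of the orbits $G/G'_+$. Each geometric fixed point spectrum of an orbit is a finite sum of spheres, so $\varepsilon_r$ kills its tensor power for all large $r$. There are finitely many geometric fixed point functors, and they are symmetric monoidal and jointly conservative. So the orbits are Schur-finite.
\end{proof}

\section{Finite points of Schur-finite categories}\label{sec:link}

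We return to a fixed prime $p$ and height $n\geq 1$. For a rigid $2$-ring $D$, put $D[x]=D\otimes\Perf(\mathbb S[\mathbb N])$. A \emph{polynomial extension} of $D$ is obtained by adjoining a set of such variables, possibly empty. We abbreviate $C\otimes\Perf(E)$ to $C\otimes E$.

\begin{thm}\label{thm:link}
Let $C$ be a rigid $2$-ring generated by objects which are Schur-finite at $p$, with $L_{T(n)}\End(\one_C)\neq0$. Suppose that the unit is simple in every height $n$ residue field of every polynomial extension of $C\otimes E$. Then $C$ has a finite point of height $n$. In particular, $L_{T(n+1)}K(C)\neq0$.
\end{thm}

Suppose that the unit of an abelian $\otimes$-category is simple. A nonzero map between dualizable objects is then adjoint to an epimorphism onto $\one$. So tensor products of such maps are nonzero. We use this repeatedly.

\begin{lm}\label{lm:length}
Let $H\colon\ho(D)\to\A$ be a residue field with simple unit, such that the field $k=\End(\one_\A)$ has characteristic $p$. If all objects of $D$ are Schur-finite at $p$, then all objects of $\A$ have finite length and all Hom spaces are finite-dimensional over $k$.
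\end{lm}
\begin{proof}
Let $0=A_0\subsetneq\dots\subsetneq A_m=HX$ be a chain of subobjects. Choose maps $s_i$ from dualizable objects to $HX$ with image $A_i$, and maps $t_i$ from $HX$ to dualizable objects with kernel $A_{i-1}$. Then $t_js_i=0$ for $i<j$, and $t_is_i\neq0$. Therefore
\[(t_1\otimes\dots\otimes t_m)\circ\sigma\circ(s_1\otimes\dots\otimes s_m)\]
is zero for $1\neq\sigma\in\Sigma_m$, and nonzero for $\sigma=1$. It follows that $\Fp[\Sigma_m]$ acts faithfully on $(HX)^{\otimes m}$. This bounds $m$, since $X$ is Schur-finite.

Every object of $\A$ is a quotient of some $HX$ and a subobject of some $HY$. The dimension of $\Hom(HX,HY)$ is at most the length of $H(X^\vee\otimes Y)$. Both claims follow.
\end{proof}

It remains to make $k$ algebraically closed and to lift its elements to scalars.

\begin{lm}\label{lm:scalars}
Let $D$ be an $E$-linear rigid $2$-ring such that all height $n$ residue fields of $D$ and of $D[x]$ have simple unit. Let $H\colon\ho(D)\to\A$ be such a residue field, and let $q$ be a nonconstant monic polynomial over $k=\End(\one_\A)$. There is a height $n$ residue field $H'\colon\ho(D[x])\to\A'$ whose restriction to $D$ factors through an exact $\otimes$-functor $\A\to\A'$, and such that $q(x)=0$ in $\End(\one_{\A'})$.
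\end{lm}
\begin{proof}
An element $c\in k$ is represented by a map in $\fp(D)$ from a subobject of $\one$ to a quotient of $\one$. Cover the source by a representable object, embed the target in one, and take adjoints. This gives maps $i,\tilde c\colon\one\to X$ in $D$ with $H(i)\neq0$ and $H(\tilde c)=cH(i)$. By taking tensor products, we can use one $i$ for all the coefficients of $q=\sum c_jx^j$. Put $s=\sum\tilde c_jx^j\colon\one\to X$, a map in $D[x]$.

Let $N$ be as in Construction~\ref{cons:N}. The field $k$ acts on $N$ in the homotopy category. Let $N'\in\Ind(D[x])$ be $N^{\oplus\deg q}$, with $x$ acting by the companion matrix of $q$. Let $f$ be either $s$ or a map of $D$ with $H(f)=0$. By the description of the functors represented by the objects $Y\otimes N$, the map $f\otimes N'$ becomes null in $\Ind(D)$.

Every object of $\Ind(D[x])$ is the cofibre of a map between objects induced from $\Ind(D)$. So a composite of two maps which become null in $\Ind(D)$ is null. Hence $f^{\otimes2}\otimes N'=0$.

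The homological functors $[Y,-\otimes N']$, for $Y\in D[x]$, extend to exact functors on $\fp(D[x])$. Their joint kernel is a proper Serre $\otimes$-ideal. Let $H'$ be the residue field at a maximal ideal containing it. Then $H'(f)^{\otimes2}=0$ for all $f$ as above.

Take for $f$ the map from $\one$ to the cofibre of $V^\vee\otimes V\to\one$. We have $H(f)=0$ because $\one_\A$ is simple and $H(V)\neq0$. If $H'(V)$ were zero, $H'(f)$ would be invertible. So $H'$ has height $n$. Its unit is then simple, and $H'(f)=0$ for all $f$ as above. This gives the factorization through $\A$. Finally $q(x)H'(i)=H'(s)=0$, and $H'(i)$ is a monomorphism by exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
A ring spectrum which is not $T(n)$-acyclic is not $K(n)$-acyclic. So $V\neq0$ in $C\otimes E$, and $C\otimes E$ has a residue field of height $n$.

Apply Lemma~\ref{lm:scalars} transfinitely, adjoining one variable for each nonconstant monic polynomial over $k$. At limit stages take the colimit of the abelian categories. It is the quotient of $\fp$ of the corresponding polynomial extension by a Serre $\otimes$-ideal, and its unit is simple. That ideal is therefore maximal, so the colimit is again a residue field, and it has height $n$.

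Repeat this process countably many times. We obtain a polynomial extension $D$ of $C\otimes E$ and a height $n$ residue field $H\colon\ho(D)\to\A$ for which $L=\End(\one_\A)$ is algebraically closed. Every element of $L$ is the image of a variable, since linear polynomials were included. By Proposition~\ref{prop:closure}, all objects of $D$ are Schur-finite at $p$. So $H$ is a finite point by Lemma~\ref{lm:length}, and Theorem~\ref{thm:redshift} applies.
\end{proof}

Residue fields with non-simple unit exist in characteristic $p$; the stable module category of $C_3$ over $\mathbb F_3$ has one \cite{BKS}. Theorem~\ref{thm:redshift} allows them, provided that they have finite length. What remains open is the following.

\begin{ques}\label{ques}
Does every nonzero Schur-finite rigid $2$-ring with $T(n)$-local mapping spectra have a finite point of height $n$?
\end{ques}

\end{document}
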